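\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
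\newcommand{\diag}{\operatorname{diag}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{Non-complete Kuga curves in the hyperelliptic locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all non-complete Kuga curves whose general point is the Jacobian of a hyperelliptic curve of genus at least three. In genus three they are the Shimura curves of Grushevsky and M\"oller, whose fixed part has complex multiplication by $\Q(i)$, together with exactly two others. One of the two has a fixed part with complex multiplication by $\Q(\sqrt{-7})$. The other has no fixed part, contrary to a published non-existence statement, and it shows that the cube of every complex elliptic curve is isogenous to a hyperelliptic Jacobian. In higher genus there are no such curves. The proof uses a quadratic relation between periods to find the stable curve at a cusp. A few Fourier coefficients of one theta constant then determine the Kuga curve.
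\end{abstract}

\maketitle

\section{Introduction}

Let $\calA_g$ be the moduli space of complex principally polarized abelian varieties of dimension $g$. A \emph{Kuga curve} is a totally geodesic algebraic curve $Y\subset\calA_g$, and it is a \emph{Shimura curve} if it contains a point with complex multiplication (CM). By a theorem of Viehweg and Zuo \cite{VZ}, a non-complete Kuga curve parametrizes abelian varieties isogenous to $F\times E^r$, where $F$ is fixed, $E$ is a varying elliptic curve, and $r\geq 1$. We call $F$ the \emph{fixed part} and $r$ the \emph{torus rank} of $Y$. The Coleman--Oort conjecture predicts that for large $g$ no Shimura curve is generically contained in the locus of Jacobians. For small $g$ such curves exist, and the problem is to find all of them, see \cite{MO}.

In this paper we solve that problem for non-complete curves in the hyperelliptic locus. We say that $Y$ is \emph{of hyperelliptic type} if its general point is the Jacobian of a smooth hyperelliptic curve. The case $g=3$ was studied by Grushevsky and M\"oller. They proved in \cite[Theorem 1.4]{GM} that for every $u\in\Q(i)\setminus\Z[i]$ the period matrices
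\begin{equation}\label{eq:GM}
\Pi_u(\tau)=\begin{pmatrix}\tau+iu^2&u^2/2&iu\\ u^2/2&\tau&u\\ iu&u&i\end{pmatrix}
\end{equation}
define a Shimura curve $X_u$ of hyperelliptic type, and that infinitely many of these curves are distinct. They also obtained restrictions on the degeneration of any further example, but their work does not decide whether further examples exist.

There are exactly two. For $\tau$ in the upper half plane $\H$ put
\begin{align}
\label{eq:Om2}
\Omega_2(\tau)&=\begin{pmatrix}\tau&0&0\\0&\tau&0\\0&0&0\end{pmatrix}
+\frac1{16}\begin{pmatrix}11+\sqrt{-7}&-11-\sqrt{-7}&6+2\sqrt{-7}\\ -11-\sqrt{-7}&11+\sqrt{-7}&2-2\sqrt{-7}\\ 6+2\sqrt{-7}&2-2\sqrt{-7}&4+4\sqrt{-7}\end{pmatrix},\\
\label{eq:Om3}
\Omega_3(\tau)&=\tau\begin{pmatrix}2&1&1\\1&3&1\\1&1&3\end{pmatrix}
+\frac16\begin{pmatrix}3&4&-4\\4&4&0\\-4&0&-4\end{pmatrix}.
\end{align}
The image $Y_r\subset\calA_3$ of $\Omega_r$ is a Shimura curve of torus rank $r$. Our main result is the following.

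\begin{theorem}\label{thm:main}
The non-complete Kuga curves of hyperelliptic type in $\calA_3$ are precisely the curves $X_u$ and the two curves $Y_2$ and $Y_3$. In particular, all of them are Shimura curves.
\end{theorem}

The fixed part of $X_u$ has CM by $\Q(i)$, that of $Y_2$ has CM by $\Q(\sqrt{-7})$, and $Y_3$ has no fixed part. The existence of $Y_3$ is unexpected, since \cite[Theorem 1.2]{GM} asserts that the torus rank is always two. That assertion therefore has to be corrected, see Section~\ref{sect:remarks}. We use none of the non-existence results of \cite{GM}.

The first step of the proof works in every genus, and it completes the classification.

\begin{theorem}\label{thm:higher}
If $g\geq 4$, then every Kuga curve of hyperelliptic type in $\calA_g$ is complete.
\end{theorem}

Lu and Zuo proved that there is no Shimura curve of hyperelliptic type for $g>7$, and they constructed one for $g=4$, see \cite{LZ1}, \cite{LZ2}. More recently, Chen showed that a non-complete Shimura curve of hyperelliptic type has torus rank at most three, see \cite[Theorem 4.1]{Ch}. Their proofs rest on inequalities for fibered surfaces, whereas ours takes place at a single cusp.

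The two theorems have the following consequence for powers of elliptic curves.

\begin{corollary}\label{cor:cube}
Let $E$ be an elliptic curve over $\C$.
\begin{enumerate}
\item There is a smooth hyperelliptic curve of genus three whose Jacobian is isogenous to~$E^3$.
\item Assume that $j(E)$ is transcendental. If $C$ is a smooth hyperelliptic curve of genus $g\geq 3$ with $J(C)$ isogenous to $E^g$, then $g=3$ and $J(C)$ lies on $Y_3$.
\end{enumerate}
\end{corollary}

Isolated curves as in (1) were known, see for instance \cite{Ku}. The equality $g=3$ in (2) also follows from Chen's theorem.

\medskip

Let us outline the argument. Near a cusp, a Kuga curve has period matrix $\tau Q+M$, where $Q$ and $M$ are constant and $Q$ is given by the vanishing cycles. The derivative of the period matrix in a family of curves annihilates the quadrics containing the canonical curve. Applied to $Q$, this gives an exact quadratic relation between the periods along the vanishing cycles (Lemma~\ref{lem:relation}). By choosing suitable quadrics we show that the branch points can only collide in pairs, and that at least $2g-4$ pairs collide at the same speed. Together with the rationality of $M$ in the case $r=g$, this leaves two types of stable curves, both of genus three.

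In genus three the hyperelliptic locus is defined by the vanishing of a theta constant. Following \cite{GM}, we expand this theta constant at the cusp. For $r=3$ its coefficients are sums of roots of unity, and the terms of low degree leave a single possibility. For $r=2$ they can be expressed through an elliptic net in the sense of Stange \cite{St}, and five of them suffice to determine $M$. Conversely, the vanishing on $Y_2$ and $Y_3$ reduces to classical identities for theta functions of one variable.

\begin{example}
The theta constant which vanishes on $Y_3$ is a ternary theta series. Writing $e(z)=e^{2\pi iz}$, its vanishing is the identity
\[
\sum_{\substack{k,l,m\in\Z\\ k\equiv l\not\equiv m\ (2)}}\leg{2}{k-m}\,e\!\left(\frac{kl}3\right)q^{k^2+2l^2+3m^2}=0 .
\]
For instance, the coefficient of $q^3$ is $2\big(1+e(\tfrac13)+e(-\tfrac13)\big)$.
\end{example}

Section~\ref{sect:prelim} collects the facts on Kuga curves and theta constants that we need. In Section~\ref{sect:exist} we show that $Y_2$ and $Y_3$ are of hyperelliptic type. In Section~\ref{sect:cusp} we determine the stable curve at a cusp and deduce Theorem~\ref{thm:higher}. Sections~\ref{sect:three} and~\ref{sect:two} treat torus rank three and two, and the latter ends with the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:cube}. Section~\ref{sect:remarks} contains some remarks.

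\section{Kuga curves, period matrices, and theta constants}\label{sect:prelim}

\subsection{Non-complete Kuga curves}

We use the following description, see \cite[Theorem~0.2]{VZ} and \cite[Section 4]{GM}. An irreducible closed curve $Y\subset\calA_g$ is a non-complete Kuga curve if and only if, over a finite cover of $Y$, the universal family is isogenous to $F\times\mathcal E^r$, with $F$ constant, $r\geq1$, and $\mathcal E$ a non-isotrivial family of elliptic curves.

Such a curve is parametrized by a family $A_\tau$, $\tau\in\H$, for which $\Lambda=H_1(A_\tau,\Z)$ is a fixed lattice in
\begin{equation}\label{eq:H1}
\Lambda_\Q=H_1(F,\Q)\oplus(\Q+\Q\tau)^r .
\end{equation}
For very general $\tau$ we have $\End^0(A_\tau)=\End^0(F)\times\Mat_r(\Q)$. Hence \eqref{eq:H1} is an orthogonal sum for the polarization, and $\SL_2(\Q)$ acts symplectically on the second summand. We call the points of $\mathbb P^1(\Q)$ the \emph{cusps}. By a change of parameter in $\GL_2(\Q)^+$ we may move any cusp to $\infty$, and we may rescale $\tau$ by a positive rational number.

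Let $T$ be the nilpotent endomorphism of $\Lambda_\Q$ such that $1+tT$ induces $\tau\mapsto\tau+t$. Its image is the isotropic subspace $\Q^r$ of the second summand. A symplectic basis $\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g$ of $\Lambda$ is called \emph{adapted} if $r$ of the $\alpha_j$ span this image. Unless stated otherwise these are the first $r$. We write $\omega_1,\dots,\omega_g$ for the holomorphic differentials dual to the $\alpha_j$, and $\Omega(\tau)=(\int_{\beta_k}\omega_j)$ for the period matrix.

\begin{lemma}\label{lem:linear}
In an adapted basis we have
\[
\Omega(\tau)=\tau Q+M,
\]
where $Q$ and $M$ are constant and $Q$ is the matrix of $T$. Moreover:
\begin{enumerate}
\item If $r=g$, then $M$ is rational.
\item If $r=g-1$, then $\omega_g$ vanishes on the second summand of \eqref{eq:H1}, and the last column of $M$ has entries in $\Q+\Q M_{gg}$.
\item If every $A_\tau$ is decomposable as a polarized abelian variety, then there is a non-trivial orthogonal splitting $\Lambda=\Lambda_1\oplus\Lambda_2$ which decomposes every $A_\tau$ and is compatible with $T$.
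\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Omega(\tau+t)=\Omega(\tau)+tQ$ for real $t$, so the holomorphic function $\Omega(\tau)-\tau Q$ is constant. If $r=g$, the $\alpha_j$ form a basis of $\Q^g$ and the $\beta_j$ lie in $\Q^g+\tau\Q^g$, which gives (1). If $r=g-1$, then $\omega_g$ vanishes on $\Q^r$ and hence on $\tau\Q^r$. Its periods therefore span a two-dimensional $\Q$-vector space, which gives (2).

For (3), note that $\Lambda$ has only countably many splittings, and that each of them decomposes $A_\tau$ on a closed analytic subset of $\H$. So one of them works for all $\tau$. Its projectors lie in $\End^0(F)\times\Mat_r(\Q)$ and thus commute with $T$.
\end{proof}

\subsection{Theta constants in genus three}

We write $\Omega[v]={}^tv\,\Omega\,v$. For $a,b\in\frac12\Z^3$ let
\[
\theta[a,b](\Omega)=\sum_{v\in a+\Z^3}e\big(\tfrac12\Omega[v]+{}^tvb\big).
\]
Up to sign, this depends only on the characteristic $[a,b]$ modulo $\Z^6$. The characteristic is even if $4\,{}^tab$ is even. For an integral symmetric matrix $S$ and $U\in\GL_3(\Z)$ we have
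\begin{equation}\label{eq:transf}
\begin{aligned}
\theta[a,b](\Omega+S)&=\epsilon\,\theta[a,b+Sa+\tfrac12\diag(S)](\Omega),\\
\theta[a,b]({}^tU\Omega U)&=\theta[Ua,{}^tU^{-1}b](\Omega),
\end{aligned}
\end{equation}
where $\epsilon$ is a root of unity.

It is classical that a point of $\calA_3$ is the Jacobian of a smooth hyperelliptic curve if and only if it is indecomposable and an even theta constant vanishes at it. In that case exactly one even theta constant vanishes, see \cite{Ig}. We refer to its characteristic as the \emph{vanishing characteristic}.

\begin{lemma}\label{lem:char}
Let $C$ be a hyperelliptic curve of genus three with vanishing characteristic $[a,b]$. If $\alpha_j$ is a lift of a simple loop surrounding exactly two branch points, then $a_j\equiv\frac12\pmod\Z$.
\end{lemma}

\begin{proof}
Exchanging the two branch points by a half twist gives a path of hyperelliptic period matrices from $\Omega$ to $\Omega\pm S$, where $S$ has the single non-zero entry $S_{jj}=1$. The vanishing characteristic is constant along the path. By \eqref{eq:transf} and uniqueness, $a_j+\frac12\in\Z$.
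\end{proof}

\section{Two Shimura curves of hyperelliptic type}\label{sect:exist}

We use Ramanujan's functions
\[
\varphi(x)=\sum_{k\in\Z}x^{k^2},\qquad \psi(x)=\sum_{k>0\text{ odd}}x^{(k^2-1)/8},\qquad \chi(x)=\prod_{k>0\text{ odd}}(1+x^k).
\]
The Jacobi triple product gives the identities
\begin{align}
\label{eq:dissect}
\varphi(x)&=\varphi(x^9)+2x\,\psi(-x^9)\chi(x^3),&
\psi(x)&=x\,\psi(x^9)+\frac{\varphi(-x^9)}{\chi(-x^3)},\\
\label{eq:prod}
\varphi(-x^2)&=\psi(-x)\chi(x)\chi(-x^2),
\end{align}
see \cite[Chapters 16 and 20]{Be}. In both formulas of \eqref{eq:dissect}, the first term on the right is the contribution of the indices $k$ divisible by $3$. Throughout this section $a=(\frac12,\frac12,\frac12)$.

\subsection{The curve without fixed part}

The period lattice of $\Omega_3(\tau)$ spans $(\Q+\Q\tau)^3$. So $Y_3$ is a Shimura curve of torus rank three.

\begin{proposition}\label{prop:Y3}
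We have $\theta[a,0](\Omega_3(\tau))=0$ for all $\tau$, and $Y_3$ is of hyperelliptic type.
\end{proposition}

\begin{proof}
For $v\in a+\Z^3$ put $k=2v_1+v_2+v_3$, $l=v_2-v_3$, and $m=v_2+v_3$. Then $(k,l,m)$ runs through the integer triples with $k\equiv l\not\equiv m\pmod 2$, and
\begin{equation}\label{eq:Om3form}
\Omega_3(\tau)[v]=\frac\tau2(k^2+2l^2+3m^2)+\frac18(k-m)^2+\frac23kl .
\end{equation}
For odd $n$ we have $e(n^2/16)=e(1/16)\sqrt2\cos(\pi n/4)$. Put $x=e(2\tau)$. Averaging over the signs of $l$ and $m$, we find
\[
e(-\tfrac1{16})\,\theta[a,0](\Omega_3(\tau))=\sum_{k\equiv l\not\equiv m\ (2)}\sqrt2\,\cos\frac{\pi k}4\,\cos\frac{\pi m}4\,\cos\frac{2\pi kl}3\;x^{(k^2+2l^2+3m^2)/8}.
\]
The last cosine is $1$ if $3\mid kl$ and $-\frac12$ otherwise.

First consider the terms with $k$ and $l$ odd. Without the last cosine, the sums over $k$, $l$, and $m$ are $2x^{1/8}\psi(-x)$, $2x^{1/4}\psi(x^2)$, and $\varphi(-x^6)$. According to \eqref{eq:dissect} we write $\psi(-x)=K_0+K_1$ and $\psi(x^2)=L_0+L_1$ with
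\[
K_0=-x\psi(-x^9),\quad K_1=\frac{\varphi(x^9)}{\chi(x^3)},\quad L_0=x^2\psi(x^{18}),\quad L_1=\frac{\varphi(-x^{18})}{\chi(-x^6)} .
\]
These terms therefore contribute $4x^{3/8}\varphi(-x^6)\,\Sigma$, where
\[
\Sigma=K_0L_0+K_0L_1+K_1L_0-\tfrac12K_1L_1 .
\]

For the terms with $k$ and $l$ even, the three sums are $\varphi(-x^2)$, $\varphi(x)$, and $2x^{3/8}\psi(-x^3)$. Now \eqref{eq:dissect} reads
\[
\varphi(-x^2)=\chi(-x^6)(L_1-2L_0),\qquad \varphi(x)=\chi(x^3)(K_1-2K_0),
\]
where the terms with $L_1$ and $K_1$ come from the indices divisible by $3$. So the contribution is
\[
2x^{3/8}\psi(-x^3)\chi(x^3)\chi(-x^6)\big(L_1K_1-2L_1K_0-2L_0K_1-2L_0K_0\big).
\]
The bracket equals $-2\Sigma$. By \eqref{eq:prod} the two contributions cancel.

It remains to show that the general point of $Y_3$ is indecomposable. Otherwise, by Lemma~\ref{lem:linear}(3), the lattice $(\Z^3,Q)$ would be a non-trivial orthogonal sum. Putting $v_0=-v_1-v_2-v_3$, we identify it with the lattice of vectors in $\Z^4$ of sum zero, equipped with the form $v_0^2+v_1^2+2v_2^2+2v_3^2$. Each of the three standard basis vectors of $\Z^3$ becomes a vector with two non-zero coordinates, $1$ and $-1$. If such a vector is written as $v'+v''$, then $v_j'v_j''\leq0$ for all $j$. If in addition $v'\perp v''$, then $v'$ and $v''$ have disjoint supports, so one of them is zero. Hence each basis vector lies in one of the two summands. No two basis vectors are orthogonal, so all three lie in the same summand. This is a contradiction.
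\end{proof}

\subsection{The curve with fixed part of discriminant $-7$}\label{sect:Y2}

Put
\[
Z_0=\frac{1+\sqrt{-7}}4,\qquad \mu=\frac{Z_0}4+\frac58,\qquad h={}^t(1,-1,2).
\]
The columns of $\Omega_2(\tau)$ are
\begin{equation}\label{eq:columns}
{}^t(\tau,0,-1)+\mu h,\qquad {}^t(0,\tau,\tfrac32)-\mu h,\qquad {}^t(\tfrac14,\tfrac14,0)+\tfrac12Z_0h .
\end{equation}
So the period lattice spans $(\Q+\Q\tau)^2\oplus\Q(\sqrt{-7})h$. Hence $Y_2$ is a Shimura curve of torus rank two whose fixed part has CM by $\Q(\sqrt{-7})$.

For $Z\in\H$ we consider the Jacobi theta functions
\[
\vartheta_1(z)=-\sum_{k\in\frac12+\Z}e\big(\tfrac12Zk^2+k(z+\tfrac12)\big),\qquad \vartheta_3=\varphi(e(\tfrac Z2)),\qquad\vartheta_4=\varphi(-e(\tfrac Z2)).
\]

\begin{lemma}\label{lem:value}
For $Z=Z_0$ we have $\vartheta_1(\frac14)=e(\frac1{16})\,\vartheta_4$.
\end{lemma}

\begin{proof}
For any $Z$ we have $\vartheta_1(\frac14)=\sqrt2\,e(\frac Z8)\psi(-e(Z))$. By \cite[Chapter 16, Entry 25]{Be} this implies $2\vartheta_1(\frac14)^4=\vartheta_3\vartheta_4(\vartheta_3^2-\vartheta_4^2)$. With $s=\vartheta_3^2/\vartheta_4^2$ we obtain
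\[
\big(\vartheta_1(\tfrac14)/\vartheta_4\big)^8=\tfrac14s(s-1)^2 .
\]
The number $s^2$ is a Legendre parameter of $\C/(\Z+\Z Z)$. Since $j(Z_0)=-3375$, its value at $Z_0$ is one of $\frac{1\pm3\sqrt{-7}}2$, $\frac{1\pm3\sqrt{-7}}{32}$, $\frac{31\pm3\sqrt{-7}}{32}$. We have $|e(Z_0/2)|<0.126$, and the first three terms of each series give, with error less than $10^{-3}$,
\[
\vartheta_3\approx1.1765+0.1770i,\qquad\vartheta_4\approx0.8225-0.1770i,\qquad\vartheta_1(\tfrac14)\approx0.8276+0.1512i .
\]
It follows that $s=\frac{3+\sqrt{-7}}2$, and so $(\vartheta_1(\frac14)/\vartheta_4)^8=-1$. The same approximations single out the root $e(\frac1{16})$.
\end{proof}

\begin{proposition}\label{prop:Y2}
Let $b=(\frac12,0,\frac12)$. We have $\theta[a,b](\Omega_2(\tau))=0$ for all $\tau$, and $Y_2$ is of hyperelliptic type.
\end{proposition}

\begin{proof}
For $v\in a+\Z^3$ put $m=v_1+v_2$, $n=v_1-v_2$, and $k=v_3+\frac n2$. Then
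\[
\Omega_2(\tau)[v]=\frac\tau2(m^2+n^2)+Z_0k^2+\frac12mv_3+\frac58n^2 .
\]
So the theta constant equals $\sum c(m,n)\,e(\frac\tau4(m^2+n^2))$, where $m,n\in\Z$ have odd sum and
\[
c(m,n)=e\Big(\frac m4-\frac{mn}8+\frac{5n^2}{16}\Big)\sum_{k\in\frac{n+1}2+\Z}e\Big(\frac12Z_0k^2+k\Big(\frac m4+\frac12\Big)\Big).
\]
If $mn\equiv2\pmod4$, then $c(m,-n)=-c(m,n)$, and these terms cancel. In the remaining terms one index is odd and the other is divisible by $4$. For $m$ odd and $4\mid n$ we have
\[
c(m,n)=-i\leg2m(-1)^{n/4}\,\vartheta_1(\tfrac14),\qquad c(n,m)=e(\tfrac5{16})\leg2m(-1)^{n/4}\,\vartheta_4 .
\]
These cancel by Lemma~\ref{lem:value}.

Suppose that every point of $Y_2$ is decomposable, and choose a splitting as in Lemma~\ref{lem:linear}(3) with $\Lambda_1$ of rank two. Put $L=\Z+\Z Z_0$. This is the group of periods of $\omega_3$ on $\Lambda\cap\ker T$. If $T\Lambda_1=0$, then $\omega_3$ vanishes on $\Lambda_2$, so all its periods lie in $L$. Otherwise $\omega_3$ vanishes on $\Lambda_1$, and $\Lambda_1$ maps onto an orthogonal summand of $\Lambda/(\Lambda\cap\ker T)$, which is $\Z^2$ with the standard form. Then $\Lambda_1$ contains $\beta_1$ or $\beta_2$ modulo $\ker T$. In both cases one of the periods $\int_{\beta_1}\omega_3=\frac14+\frac{Z_0}2$ and $\int_{\beta_2}\omega_3=\frac14-\frac{Z_0}2$ lies in $L$, which is false.
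\end{proof}

\section{The stable curve at a cusp}\label{sect:cusp}

In this section $Y\subset\calA_g$ is a non-complete Kuga curve of hyperelliptic type, and $g\geq3$.

\subsection{Set-up and a relation between periods}

For $\operatorname{Im}\tau$ large, $A_\tau$ is the Jacobian of a curve
\[
C_\tau:\quad y^2=f(x)=\prod_{p\in\calB}(x-p),\qquad|\calB|=2g+2 .
\]
After rescaling $\tau$ we may assume that the branch points are meromorphic functions of $q=e(\tau)$ at $q=0$, that the family has a stable limit $C_\infty$ there, and that its monodromy is $1+T$. We choose the coordinate $x$ such that all $p\in\calB$ are holomorphic at $q=0$ and take at least three distinct values. There is one such choice for each component of the stable limit of the pointed line $(\mathbb P^1,\calB)$. All limits below are taken for $q\to0$.

As in \cite{DDMM}, a \emph{cluster} is a set of the form $\{p'\in\calB:\ord_q(p'-p)\geq d\}$ with $p\in\calB$. We require that $d\geq1$ and that the set has at least two elements. A cluster with two elements is a \emph{twin}. Two clusters are nested or disjoint, and the clusters correspond to the nodes of the limit of $(\mathbb P^1,\calB)$.

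For each cluster $\fs$ we choose a circle $c_\fs$, centered at a point of $\fs$. We take its radius $r_\fs$ such that the diameter of $\fs$ is $o(r_\fs)$, and such that $r_\fs$ divided by the distance from $\fs$ to $\calB\setminus\fs$ tends to $0$. The preimages of these circles give the vanishing cycles. If $|\fs|$ is odd, the preimage separates $C_\tau$ into two parts of positive genus. If $|\fs|$ is even, it consists of two loops which are homologous up to sign, and we let $\gamma_\fs$ be one of them. The Picard--Lefschetz formula gives
\begin{equation}\label{eq:PL}
Q_{jk}=\sum_{|\fs|\text{ even}}l_\fs\int_{\gamma_\fs}\omega_j\int_{\gamma_\fs}\omega_k
\end{equation}
with positive integers $l_\fs$. For a twin $\{p,p'\}$ we have $l_\fs=2\ord_q(p-p')$.

\begin{lemma}\label{lem:relation}
For a polynomial $R$ of degree at most $g-3$ put
\[
I_\fs(R)=\int_{\gamma_\fs}\int_{\gamma_\fs}(x-x')^2\,\frac{R(x)\,dx}y\,\frac{R(x')\,dx'}{y'} .
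\]
Then $\sum_{|\fs|\text{ even}}l_\fs I_\fs(R)=0$ for every $\tau$ with $\operatorname{Im}\tau$ large.
\end{lemma}

\begin{proof}
Up to a constant, $d\Omega_{jk}/d\tau$ is the pairing of the Kodaira--Spencer class with the quadratic differential $\omega_j\omega_k$. So the linear form on $\Sym^2H^0(K_{C_\tau})$ with matrix $d\Omega/d\tau$ vanishes on the kernel of the multiplication map to $H^0(2K_{C_\tau})$. The integrand of $I_\fs(R)$ is an element of this kernel. By Lemma~\ref{lem:linear} we have $d\Omega/d\tau=Q$, and the assertion follows from \eqref{eq:PL}.
\end{proof}

\subsection{The branch points collide in pairs}

\begin{lemma}\label{lem:odd}
Every cluster has even cardinality.
\end{lemma}

\begin{proof}
Otherwise $C_\infty$ has a separating node. Choose an adapted basis which is the union of symplectic bases for the two sides. The normalized differentials belonging to one side tend to zero on the other side, and the off-diagonal block of $\Omega(\tau)$ tends to zero, see \cite[Chapter III]{Fa} or \cite{HN}. By Lemma~\ref{lem:linear} this block vanishes identically. But the Jacobian of a smooth curve is indecomposable.
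\end{proof}

\begin{lemma}\label{lem:large}
There is no cluster $\fs$ with $4\leq|\fs|\leq2g-2$.
\end{lemma}

\begin{proof}
Suppose that there is one. Choose the coordinate $x$ attached to one of the two components through the corresponding node. Then we may assume that $\fs$ is a maximal cluster.

By Lemma~\ref{lem:odd} we can divide $\calB$ into pairs $\{p_j,p_j'\}$, $1\leq j\leq g+1$, such that every cluster is a union of pairs. Since clusters are nested or disjoint, $\fs$ contains two pairs which do not lie together in a smaller cluster. We give them the numbers $1$ and $2$. The complement of $\fs$ is not a cluster, because the branch points have at least three distinct limits. So it contains two pairs which do not lie together in any cluster. We give them the numbers $3$ and $4$, and we put
\[
R(x)=\prod_{j=5}^{g+1}(x-p_j).
\]

Let $\ft$ be any cluster, and let $p$ be the center of $c_\ft$. We claim that on $c_\ft$ each quotient $(x-p_j)/(x-p_j')$ tends uniformly to a non-zero constant. This is clear if the pair lies in $\ft$. Otherwise the quotient is asymptotic to $(p-p_j)/(p-p_j')$. Numerator and denominator have the same order in $q$, since no cluster contains just one of $p_j$ and $p_j'$. This proves the claim. It follows that on $\gamma_\ft$ we have
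\[
\frac{R(x)}y=\frac{\lambda_\ft+o(1)}{(x-p_1)(x-p_2)(x-p_3)(x-p_4)},\qquad\lambda_\ft\neq0 .
\]

If $\ft\neq\fs$, then $\ft$ is contained in $\fs$ or disjoint from it. In the first case $x-p_3$ and $x-p_4$ are bounded away from zero on $c_\ft$, and in the second case $x-p_1$ and $x-p_2$ are. The other two factors have absolute value at least $r_\ft/2$. At least one of them belongs to a point outside $\ft$, so its quotient by $r_\ft$ tends to infinity. Hence $R/y=o(r_\ft^{-2})$ on $\gamma_\ft$, and $I_\ft(R)\to0$.

On $\gamma_\fs$ we have $R/y=(\lambda+o(1))(x-p)^{-2}$ with $\lambda\neq0$. Therefore
\[
I_\fs(R)\longrightarrow\lambda^2\oint\oint\frac{(x-x')^2}{x^2x'^2}\,dx\,dx'=-2(2\pi i\lambda)^2\neq0 .
\]
This contradicts Lemma~\ref{lem:relation}.
\end{proof}

\subsection{The two possible limits}

By the last two lemmas, every node of the limit of $(\mathbb P^1,\calB)$ cuts off exactly two marked points. So we can choose $x$ such that all clusters are twins. If there are $k$ of them, then
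\[
f(x)=f_0(x)\prod_{j=1}^k\big((x-x_j)^2-\delta_j\big),\qquad\delta_j(0)=0,
\]
where the $x_j$ and the roots of $f_0$ have distinct limits. We write $\gamma_j$, $I_j$, and $l_j=\ord_q\delta_j$ for the data of the $j$-th twin. Since $Q\neq0$, we have $1\leq k\leq g+1$.

\begin{proposition}\label{prop:limit}
We have $g=3$, and one of the following holds.
\begin{enumerate}
\item[(a)] $k=2$, $l_1=l_2$, and $r=2$. The curve $C_\infty$ is an elliptic curve with two pairs of points identified.
\item[(b)] $k=4$ and $r=3$. The curve $C_\infty$ consists of two smooth rational curves meeting in four points.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ have constant coefficients, and put $f_j=f/((x-x_j)^2-\delta_j)$. The substitution $x=x_j+\sqrt{\delta_j}\cos\phi$ gives
\[
I_j(R)=(2\pi i)^2\,\delta_j\left(\frac{R(x_j)^2}{f_j(x_j)}+o(1)\right).
\]
Let $J$ be the set of indices for which $l_j$ is minimal. The leading term in Lemma~\ref{lem:relation} is a relation
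\[
\sum_{j\in J}d_j\,R(x_j(0))^2=0
\]
with non-zero constants $d_j$ that do not depend on $R$. The squares $R^2$ span all polynomials of degree at most $2g-6$, and these take arbitrary values at any $2g-5$ distinct points. Hence $|J|\geq2g-4$. If $k\leq g-1$, this forces $g=3$ and $k=|J|=2$, which is case (a).

Otherwise $r=g$, and $M$ is real by Lemma~\ref{lem:linear}(1). Suppose that $k=g$. The normalization of $C_\infty$ is a line. Choose a coordinate $z$ on it in which the hyperelliptic involution is $z\mapsto-z$, so that the nodes arise from pairs $\pm z_j$. With $\alpha_j=\gamma_j$, the matrix $Q$ is diagonal and $2\pi i\,\omega_j$ tends to $\pm d\log\frac{z-z_j}{z+z_j}$. Thus for $j\neq j'$ we have
\[
e(M_{jj'})=\Big(\frac{z_j-z_{j'}}{z_j+z_{j'}}\Big)^{\pm2}.
\]
The left hand side has absolute value one, so $z_j/z_{j'}\in i\R$. This cannot hold for all three of $z_1/z_2$, $z_2/z_3$, and $z_1/z_3$.

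Finally, suppose that $k=g+1$. Then $C_\infty$ consists of two copies of the $x$-line glued at the points $x_j(0)$. Take any four nodes. Let $v\in\Z^g$ represent the cycle in the dual graph through two of them, and $v'$ the cycle through the other two. Then ${}^tvQv'=0$. Integrating the limit differential over both components, we see that $e({}^tvMv')$ is the square of a cross-ratio of the four points. As the four points can be paired in any way, all their cross-ratios have absolute value one. If we move three nodes to $0,1,\infty$, every other node must therefore be $e(\frac16)$ or $e(-\frac16)$. These cannot both occur, since $0,\infty,e(\frac16),e(-\frac16)$ have the cross-ratio $1-e(\frac13)$. Hence $k=4$, which is case (b).
\end{proof}

In particular, this proves Theorem~\ref{thm:higher}.

\section{Curves of torus rank three}\label{sect:three}

\begin{proposition}\label{prop:three}
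In case \textup{(b)} of Proposition~\ref{prop:limit} we have $Y=Y_3$.
\end{proposition}

\begin{proof}
Number the four vanishing cycles $\gamma_0,\dots,\gamma_3$, orient them so that their sum is zero, and take $\alpha_j=\gamma_j$ for $j=1,2,3$. For $v\in\Q^3$ put
\[
v_0=-v_1-v_2-v_3,\qquad u_j=v_0+v_j\quad(j=1,2,3).
\]
Then $Q[v]=\sum_{j=0}^3l_jv_j^2$ by \eqref{eq:PL}. By Lemma~\ref{lem:char} the vanishing characteristic has $a=(\frac12,\frac12,\frac12)$. Since it is even, an even number of entries of $b$ are equal to $\frac12$. By \eqref{eq:transf} we can achieve $b=0$ by adding an integral symmetric matrix to $\Omega$.

The six forms $v_0^2,\dots,v_3^2,u_2^2,u_3^2$ are a basis of the space of ternary quadratic forms. So we can write
\[
\Omega(\tau)[v]=\sum_{j=0}^3(l_j\tau+m_j)v_j^2+s_2u_2^2+s_3u_3^2
\]
with rational numbers $m_j,s_2,s_3$. Put
\[
t_j=e(m_j)q^{l_j},\qquad\xi=e(s_2/2),\qquad\eta=e(s_3/2).
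\]
These quantities determine $\Omega(\tau)$ up to an integral symmetric matrix. We have $\sum_{j=0}^3 v_j^2=u_1^2+u_2^2+u_3^2$, and a renumbering of the four cycles permutes the $u_j^2$. It therefore permutes the $t_j$ and multiplies them by a common root of unity.

Up to a non-zero factor, $\theta[a,0](\Omega(\tau))$ is equal to
\[
\Phi=\frac12\sum_{v\in a+\Z^3}\xi^{u_2^2}\eta^{u_3^2}\prod_{j=0}^3t_j^{(4v_j^2-1)/8}.
\]
Here $(u_1,u_2,u_3)$ runs through the integer triples with odd sum, and the total degree of a term in the $t_j$ is $\frac12(u_1^2+u_2^2+u_3^2-1)$. The constant term is $1+\xi+\eta$. Since $\Phi=0$, the numbers $\xi$ and $\eta$ are the two primitive cube roots of unity. The triples of norm $3$ and $5$ now give
\begin{equation}\label{eq:Phi}
\Phi=t_0+t_1+t_2+t_3+2(t_0t_1+t_2t_3)+2\eta(t_0t_2+t_1t_3)+2\xi(t_0t_3+t_1t_2)+\dots,
\end{equation}
where the omitted terms have total degree greater than two. We may assume that $l_0\leq l_1\leq l_2\leq l_3$. The $t_j$ with $l_j=l_0$ must sum to zero, so there are at least two of them.

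\emph{Suppose that there are four.} Four complex numbers of equal absolute value with sum zero cancel in pairs. So we may assume that $t_1=-t_0$ and $t_3=-t_2$. The quadratic terms in \eqref{eq:Phi} then give $t_0^2+t_2^2=2(\eta-\xi)t_0t_2$. This is impossible, as $|\eta-\xi|=\sqrt3$.

\emph{Suppose that there are three.} Then $t_1=\epsilon t_0$ and $t_2=\epsilon^2t_0$ with $\epsilon\in\{\xi,\eta\}$. If $\epsilon=\xi$, then $\Phi=t_3+(6\xi+o(1))t_0^2$. This is not zero, because $t_3$ is a monomial in $q$ whose coefficient has absolute value one.

If $\epsilon=\eta$, consider all terms of $\Phi$ which do not involve $t_3$. By the symmetry $v\mapsto-v$ it suffices to sum over those with $v_3=\frac12$. Put $k_j=v_j+\frac12$, so that $k_0+k_1+k_2=1$, $u_2=-k_1$, and $u_3=k_0$. With $n=k_0^2+k_1^2+k_2^2$, the term belonging to $v$ is
\[
\eta^{\,n+k_1+2k_2}\,t_0^{(n-1)/2}.
\]
Under the cyclic permutations of $(k_0,k_1,k_2)$ the number $k_1+2k_2$ runs through all residues modulo $3$. So these terms cancel, and $\Phi=t_3(1+o(1))\neq0$.

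\emph{Hence there are exactly two.} Then $t_1=-t_0$, and \eqref{eq:Phi} gives $t_2+t_3=(2+o(1))t_0^2$. Since all $t_j$ are monomials with coefficients of absolute value one, this forces $t_2=t_3=t_0^2$. Exchanging the indices $2$ and $3$ if necessary, we have $\xi=e(-\frac13)$. Take $l_0\tau+m_0$ as the new parameter. Up to an integral symmetric matrix, we obtain
\[
\Omega(\tau)[v]=\tau(v_0^2+v_1^2+2v_2^2+2v_3^2)+\tfrac12v_1^2+\tfrac23(u_3^2-u_2^2).
\]
Since $u_3^2-u_2^2=(2v_1+v_2+v_3)(v_2-v_3)$, this is the form \eqref{eq:Om3form}.
\end{proof}

\section{Curves of torus rank two and the main theorem}\label{sect:two}

\subsection{The Fourier expansion}

Assume that we are in case (a) of Proposition~\ref{prop:limit}, and take $\alpha_j=\gamma_j$ for $j=1,2$. After rescaling $\tau$ and translating it by a complex constant, we have
\begin{equation}\label{eq:shape}
\Omega(\tau)=\begin{pmatrix}\tau+\nu&\kappa&w_1\\ \kappa&\tau&w_2\\ w_1&w_2&Z\end{pmatrix}.
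\end{equation}
Put $L=\Z+\Z Z$. The normalization of $C_\infty$ is $E_0=\C/L$, and $w_j$ represents the difference of the two points over the $j$-th node. In particular $w_1,w_2\notin L$.

By Lemma~\ref{lem:char} the vanishing characteristic has $a_1=a_2=\frac12$. The transformations in \eqref{eq:transf} allow us to add $1$ or $Z$ to $w_j$, at the cost of changing the upper left block by constants. The first operation changes $b_3$ by $\frac12$, and the second changes $a_3$ by $\frac12$. Adding $1$ to $\kappa$ changes both $b_1$ and $b_2$ by $\frac12$. Since the characteristic is even, we may therefore assume that
\[
a=(\tfrac12,\tfrac12,\tfrac12),\qquad b=(\tfrac12,0,\tfrac12).
\]
We put
\[
P=\frac{w_1+w_2}2,\qquad P'=\frac{w_1-w_2}2 .
\]
The following changes preserve this normalization. We can translate $P$ or $P'$ by an element of $L$, and then add $1$ to $\kappa$ if necessary. We can let $\SL_2(\Z)$ act on $\alpha_3,\beta_3$. Finally, we can exchange $P$ and $P'$ by changing the signs of $\alpha_2,\beta_2$.

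Let $\sigma(z)=\vartheta_1(z)/\vartheta_1'(0)$. In the theta series put $m=v_1+v_2$ and $n=v_1-v_2$, and sum over $v_3$. We find that $\theta[a,b](\Omega(\tau))$ vanishes identically if and only if
\begin{equation}\label{eq:coeff}
\sum_{m^2+n^2=D}\leg{-4}{m+n}\sigma(mP+nP')\,e\Big(\frac\kappa4(m^2-n^2)+\frac\nu4mn\Big)=0
\end{equation}
for all odd $D>0$. For $D=1$ this says
\begin{equation}\label{eq:kappa}
\sigma(P)\,e(\kappa/4)=-\sigma(P')\,e(-\kappa/4).
\end{equation}
The common value $\lambda$ of the two sides is not zero, since otherwise $w_1=P+P'\in L$.

To study the other coefficients we use the elliptic net
\[
W(m,n)=\frac{\sigma(mP+nP')}{\sigma(P)^{m^2-mn}\,\sigma(P+P')^{mn}\,\sigma(P')^{n^2-mn}}
\]
of \cite{St}. It is an elliptic function of each of $P$ and $P'$, and exchanging these two points exchanges $m$ and $n$. We have $W(1,0)=W(1,1)=1$, and $W(m,0)$ is the $m$-th division polynomial evaluated at $P$. Let $W^*$ be the net of the pair $(P,-P')$, and put
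\[
\rho=\frac{e(\nu/4)\,\sigma(w_1)}{\sigma(P)\sigma(P')},\qquad\rho^*=\frac{e(-\nu/4)\,\sigma(w_2)}{\sigma(P)\sigma(P')} .
\]
These numbers are not zero. By \eqref{eq:kappa}, the terms of \eqref{eq:coeff} with indices $(m,n)$ and $(m,-n)$ are $W(m,n)\rho^{mn}$ and $W^*(m,n)(\rho^*)^{mn}$, each multiplied by $\leg{-4}{m+n}(-1)^n\lambda^D$. Write
\[
\Delta(m,n)=W(m,n)-W(n,m),
\]
and define $\Delta^*$ in the same way. The numbers $5$, $9$, $13$, $17$ are sums of two squares in only one way, up to order and signs. Hence
\begin{equation}\label{eq:Delta}
\Delta(m,n)\rho^{mn}+\Delta^*(m,n)(\rho^*)^{mn}=0\qquad\text{for }(m,n)=(2,1),\,(3,0),\,(3,2),\,(4,1).
\end{equation}

All values of $W$ that we need follow from the addition formula
\begin{equation}\label{eq:add}
\sigma(z+w)\sigma(z-w)=\sigma(z)^2\sigma(w)^2\big(\wp(w)-\wp(z)\big).
\end{equation}
Put $x=\wp(P)$, $x'=\wp(P')$, $X=\wp(w_1)$, and $X^*=\wp(w_2)$. We have $x\neq x'$, because $w_1,w_2\notin L$. By \eqref{eq:add} we have $W(2,1)=x-X$, so $\Delta(2,1)=\Delta^*(2,1)=x-x'$. The first equation in \eqref{eq:Delta} thus gives $(\rho^*)^2=-\rho^2$, that is,
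\begin{equation}\label{eq:nu}
e(\nu)=-\sigma(w_2)^2/\sigma(w_1)^2 .
\end{equation}
The other three equations become
\begin{equation}\label{eq:three}
\Delta(3,0)=0,\qquad\Delta(3,2)=\Delta^*(3,2),\qquad\Delta(4,1)=-\Delta^*(4,1).
\end{equation}

\begin{lemma}\label{lem:determined}
The curve $Y$ is determined by the isomorphism class of the elliptic curve $E_0$ together with its points $P$ and $P'$.
\end{lemma}

\begin{proof}
By the changes listed above, we may prescribe $Z$ and the representatives $P,P'\in\C$. Then \eqref{eq:kappa} and \eqref{eq:nu} determine $\kappa$ and $\nu$ modulo $\Z$.
\end{proof}

\subsection{Solving the equations}

\begin{proposition}\label{prop:solve}
After exchanging $P$ and $P'$ if necessary, one of the following holds.
\begin{enumerate}
\item[(i)] $E_0\cong\C/\Z[i]$ and $P'=iP$ in $E_0$.
\item[(ii)] For one of the two roots $c$ of $4c^2-3c+1$, the curve $E_0$ has a model
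\[
y^2=t\Big(t^2-\frac{3+6c}4\,t+c\Big)
\]
in which $t(P)=1$ and $t(P')=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $E_0$ as $y^2=t^3+At+B$ with $t=\wp$. Recall that
\begin{equation}\label{eq:sum}
\wp(z+w)+\wp(z-w)=\frac{2(\wp(z)\wp(w)+A)(\wp(z)+\wp(w))+4B}{(\wp(z)-\wp(w))^2}.
\end{equation}
Put $s=x+x'$ and $p=xx'$. The third division polynomial is $3t^4+6At^2+12Bt-A^2$. So the first equation of \eqref{eq:three} is
\begin{equation}\label{eq:E1}
s^3-2ps+2As+4B=0 .
\end{equation}
By \eqref{eq:add} and \eqref{eq:sum} we have
\begin{align*}
W(3,2)&=(x-X)^2\big(X-\wp(2P+P')\big)\\
&=(x-X)^2(X+x')-2(xX+A)(x+X)-4B,
\end{align*}
and therefore
\[
\Delta(3,2)=(x-x')(p-sX-5X^2-2A).
\]
The second equation of \eqref{eq:three} becomes
\[
(X-X^*)\big(s+5(X+X^*)\big)=0 .
\]

Suppose first that $X\neq X^*$. By \eqref{eq:sum} we have $(s^2-4p)(X+X^*)=2(p+A)s+4B$, and hence
\[
s^3+6ps+10As+20B=0 .
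\]
Subtracting this from five times \eqref{eq:E1} gives $4s(x-x')^2=0$. So $s=0$, and then $B=0$. Thus $E_0\cong\C/\Z[i]$ and $P'=\pm iP$. Up to exchanging the two points, this is case (i).

Now suppose that $X=X^*$. Then $P$ or $P'$ has order two, and we may assume that it is $P'$. It follows that $W^*=W$, so the third equation of \eqref{eq:three} says $W(4,1)=W(1,4)$. Our equations are homogeneous under rescaling of the lattice. So we may use a model
\[
y^2=t(t^2+dt+c),\qquad t(P)=1,\quad t(P')=0,
\]
in which translation by $P'$ acts by $t\mapsto c/t$. The third division polynomial is now $3t^4+4dt^3+6ct^2-c^2$, so $\Delta(3,0)=0$ means $4d=-3-6c$. This gives
\[
W(2,0)^2=4y(P)^2=1-2c,\qquad W(2,1)=1-c,\qquad t(2P)=\frac{(1-c)^2}{1-2c}.
\]
We apply \eqref{eq:add} with $z=2P+P'$ and $w=2P$, and obtain
\[
W(4,1)=W(2,1)^2\,W(2,0)^2\Big(t(2P)-\frac c{t(2P)}\Big)=(1-c)^4-c(1-2c)^2 .
\]
By continuity the result also holds if $t(2P)$ is $0$ or $\infty$. With $z=P+nP'$ and $w=P'$ we get
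\[
W(1,n+1)\,W(1,n-1)=-W(1,n)^2\,t(P+nP').
\]
So $W(1,2)=-c$, $W(1,3)=-c^2$, and $W(1,4)=c^4$. Consequently
\[
0=\Delta(4,1)=(1-2c)(4c^2-3c+1).
\]
If $c=\frac12$, then $E_0$ is $y^2=t(t-\frac12)(t-1)$. It has an automorphism of order four lying over $t\mapsto1-t$, which exchanges $P$ and $P'$. This is case (i). Otherwise we are in case (ii).
\end{proof}

\subsection{Identification of the curves}

\begin{proposition}\label{prop:two}
In case \textup{(i)} of Proposition~\ref{prop:solve}, $Y$ is one of the curves $X_u$. In case \textup{(ii)} we have $Y=Y_2$.
\end{proposition}

\begin{proof}
In case (i) we may assume that $Z=i$ and that $P'=iP$ holds in $\C$. Put $u=w_2=(1-i)P$, so that $w_1=iu$ and $P^2=iu^2/2$. By Lemma~\ref{lem:linear}(2) we have $u\in\Q(i)$, and we know that $u\notin\Z[i]$. The transformation law of $\vartheta_1$ gives $\sigma(iz)=ie^{\pi z^2}\sigma(z)$. Hence \eqref{eq:kappa} and \eqref{eq:nu} imply
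\[
\kappa\equiv\frac{u^2-1}2,\qquad\nu\equiv iu^2\pmod\Z .
\]
In the matrix $\Pi_{u+1}(\tau)$ of \eqref{eq:GM}, subtract the third row from the first, and then the third column from the first. The result differs from \eqref{eq:shape} by an integral symmetric matrix. So $Y=X_{u+1}$.

In case (ii) the root $c$ determines $(E_0,P,P')$ up to isomorphism, because $-1$ fixes $P'$. By Lemma~\ref{lem:determined}, each of the two roots occurs on at most one curve $Y$. It suffices to show that both occur on $Y_2$. By Proposition~\ref{prop:Y2} our analysis applies to every cusp of $Y_2$. Each of them is in case (ii), since $E_0$ is isogenous to the fixed part.

We compare the cusps $\infty$ and $0$, using the notation of Section~\ref{sect:Y2}. The last coordinate on $\C^3$ is, up to a scalar, the only linear form vanishing on $(\Q+\Q\tau)^2$. It maps the period lattice $\Lambda$ onto a lattice $L^*\subset\Q(\sqrt{-7})$. Let $L_\infty$ and $L_0$ be the images of the sublattices of $\Lambda$ fixed by the unipotent stabilizers of the two cusps. They are the lattices of the respective curves $E_0$. At either cusp, $L^*$ is generated by this lattice and $P\pm P'$.

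If both cusps gave the same root $c$, there would thus be a homothety which maps $L_\infty$ to $L_0$ and preserves $L^*$. The only units in $\Q(\sqrt{-7})$ are $\pm1$, so we would have $L_0=L_\infty=\Z+\Z Z_0$. But by \eqref{eq:columns}, three times the first column of $\Omega_2(\tau)$ plus twice the second is
\[
{}^t(3\tau,2\tau,0)+\mu h .
\]
This vector is fixed by the unipotent stabilizer of the cusp $0$. Its last coordinate $\frac12Z_0+\frac54$ therefore lies in $L_0$, and it does not lie in $L_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The curves $X_u$ are of hyperelliptic type by \cite[Theorem 1.4]{GM}, and $Y_2$ and $Y_3$ are by Propositions~\ref{prop:Y2} and~\ref{prop:Y3}. The converse follows from Propositions~\ref{prop:limit}, \ref{prop:three}, \ref{prop:solve}, and~\ref{prop:two}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
The set of $\tau\in\H$ for which $\C/(\Z+\Z\tau)$ is isogenous to $E$ is dense. By Proposition~\ref{prop:Y3}, the matrix $\Omega_3(\tau)$ belongs to a smooth hyperelliptic curve for all $\tau$ outside a closed discrete set. This proves (1).

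For (2), spread out $C$, $E$, and the isogeny over a variety defined over $\overline\Q$. The $j$-invariant is not constant on this variety, and we restrict to a curve through the given point on which it is not constant. The closure of its image in $\calA_g$ is a non-complete Kuga curve of hyperelliptic type with torus rank $g$. Now apply Theorems~\ref{thm:higher} and~\ref{thm:main}.
\end{proof}

\section{Remarks}\label{sect:remarks}

\begin{enumerate}
\item In the notation of \cite{GM}, the cusps of $Y_3$ lie in the boundary stratum of the cone $\sigma_{C_4}$. The lowest order term of the relevant theta constant on this stratum is $1+\xi+\eta$, and it does vanish at a pair of roots of unity. So \cite[Theorem 1.2]{GM} needs an exception for this cone. Theorem~\ref{thm:main} shows that $Y_3$ is the only exception.

\item For a curve $C:y^2=f(t)$, the rank of the quadratic twist of $E$ by $f$ over $\C(t)$ is the rank of $\Hom(J(C),E)$. By Corollary~\ref{cor:cube}, every complex elliptic curve therefore has a twist of rank at least three by a polynomial of degree eight. We make no assertion about fields of definition.

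\item Our method needs a cusp, and it says nothing about complete Kuga curves. The example of Lu and Zuo shows that complete Shimura curves of hyperelliptic type exist in genus four.

\item If $j(E)$ is transcendental and $E^g$ is isogenous to the Jacobian of any smooth curve, then $g\leq11$ by \cite{LZ2} and \cite{GS}. Corollary~\ref{cor:cube} settles the hyperelliptic case. The relation behind Lemma~\ref{lem:relation} also holds for non-hyperelliptic curves, but we have not been able to decide the remaining cases $4\leq g\leq11$ with it.
\end{enumerate}

\end{document}
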